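\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\allowdisplaybreaks
\begin{document}

\title{Ferromagnetism Breakdown in a Dipolar Lattice Gas:\\ Instability Thresholds without Adjustable Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when dipole-dipole interactions destroy the transverse magnetization of spin-$S$ bosons in a three-dimensional optical lattice. Recent measurements on chromium were interpreted with a one-dimensional model containing a fitted length, and with a two-site spin-1 model. We replace both. In the superfluid regime we keep the nonlocal dipolar field. A spherical cloud then becomes unstable when the ratio of dipolar to magnon kinetic energy reaches a value between 69 and 70, through a mode that the earlier model does not contain. In the insulating regime we derive the tunneling corrections to the initial decay for any spin. We also prove that magnon theory gives the full distribution of the magnetization of a large cubic lattice at fixed $S$, even when the polarized state is not the ground state. The insulator thus has a threshold of its own, far above which the growth rate is independent of the lattice depth.
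\end{abstract}
\maketitle

{\it Introduction}-
In a spinor Bose gas, the motion of the atoms gives the magnetization a stiffness, which can keep the gas polarized even when its interactions favor another phase \cite{SKU,Lepoutre18a}. Dipole-dipole interactions (DDIs) work against this stiffness, since they create magnons in pairs. Magnetic atoms in optical lattices \cite{Chomaz} allow this competition to be tuned from the superfluid (SF) to the Mott insulator (MI) \cite{Fersterer}.

Laupr\^etre {\it et al.} \cite{Laupretre} measured the transverse magnetization of $S=3$ chromium atoms across this transition. It starts to decay inside the SF regime, and its decay rate is nearly constant in the MI regime. They explained the onset with a one-dimensional two-mode model, whose threshold depends strongly on an adjustable length. For the MI they used two $S=1$ atoms on two sites, and noted that this cannot be related quantitatively to $S=3$. The underlying instability is known for homogeneous and planar condensates \cite{Lamacraft,Kawaguchi,Lepoutre18b}, and for spin-polarized liquids, which have no stiffness \cite{Ledbetter}. We know of no calculation of its threshold in a three-dimensional trap, and of no proof that magnon theory describes it in a strongly correlated state.

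Here, we address both questions. We locate the SF threshold of a spherical cloud to within $1.5\%$ by two-sided bounds, and give a closed-form bound for any ellipsoid. In the MI regime we obtain the tunneling corrections for the actual spin and lattice. We then prove a many-body theorem showing that the same instability governs the insulator, with a magnon mass set by super-exchange. Derivations are in the Supplemental Material (SM).

{\it Description of the model}-
We use the extended Bose-Hubbard model of Ref.~\cite{Laupretre}, with $\hbar=1$:
\begin{align}
\hat H&=-\sum_{m,\langle ij\rangle}J_{ij}\big(\hat a^\dagger_{m,i}\hat a_{m,j}+{\rm h.c.}\big)
+\sum_{a<a'}\Big[\delta_{i_a,i_{a'}}\sum_FU_F\hat P_F^{aa'}+V_{i_ai_{a'}}\hat D_{aa'}\Big],\label{H}\\
\hat D_{aa'}&=\hat S^Z_a\hat S^Z_{a'}-\tfrac12\big(\hat S^X_a\hat S^X_{a'}+\hat S^Y_a\hat S^Y_{a'}\big).\nonumber
\end{align}
Atom $a$ sits on site $i_a$, and $\hat P_F$ projects a pair onto total spin $F$. Between sites, $V_{ij}=V_{dd}(1-3\cos^2\theta_{ij})/r_{ij}^3$, where $V_{dd}=\mu_0(g_L\mu_B)^2/4\pi$ and $\theta$ is measured from the field axis $Z$. On one site the dipolar coupling is $U_d$.

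All $N$ spins initially point along $Y$, in the state $\ket Y$. With $\hat S^\pm=\hat S^Z\pm i\hat S^X$,
\begin{equation}
\hat D_{12}=-\tfrac12\hat S_1^Y\hat S_2^Y+\tfrac18\big(\hat S_1^+\hat S_2^-+{\rm h.c.}\big)+\tfrac38\big(\hat S_1^-\hat S_2^-+{\rm h.c.}\big).\label{split}
\end{equation}
Only the last term changes the magnon number $\hat\nu=NS-\sum_a\hat S_a^Y$, and hence the magnetization $M_Y=S-\langle\hat\nu\rangle/N$. The initial curvature of $M_Y$ is therefore known exactly at every lattice depth (SM IV): $M_Y=S(1-\Omega_0^2t^2)+O(t^3)$, with
\begin{equation}
\Omega_0^2=\frac{9S}{8N}\Big[\sum_{i<j}V_{ij}^2\langle\hat n_i\hat n_j\rangle+\frac{U_d^2}{2}\sum_i\langle\hat n_i(\hat n_i-1)\rangle\Big].\label{sumrule}
\end{equation}
This extends the frozen-spin result \cite{Gabardos,Laupretre}. It applies only for $t\ll1/J,1/U_F$, so we now turn to longer times.

{\it Superfluid regime}-
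As in Ref.~\cite{Laupretre}, we work at the mean-field level, with a stationary density $n$, and describe the lattice by effective masses $m^*_\alpha$. Let $f$ and $g$ be the small $X$ and $Z$ components of the unit magnetization. They obey (SM I)
\begin{equation}
\dot g=A_ff,\quad \dot f=-A_gg,\qquad
A_f=T+\tfrac S2(\Phi-K),\quad A_g=T+S\big(\tfrac12\Phi+K\big).\label{lin}
\end{equation}
Here $Tu=-n^{-1}\sum_\alpha\partial_\alpha(n\,\partial_\alpha u)/2m_\alpha^*$, $\Phi=V*n$ is the static dipolar field, and $Ku=V*(nu)$ is the field of the perturbation. These are the linearized ferrofluid equations \cite{Kudo,Lepoutre18b}. The gas is stable as long as $A_f$ and $A_g$ are positive on functions of zero mean. We call the first loss of positivity the threshold.

We consider a Thomas-Fermi cloud of peak density $n_0$, and define
\begin{equation}
s=4\pi SV_{dd}\,n_0,\qquad \kappa=2m^*R^2s.\label{kappa}
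\end{equation}
For a sphere of radius $R$ with isotropic mass, we prove in SM II that the threshold satisfies
\begin{equation}
69<\kappa_c<70.\label{kc}
\end{equation}
There is no growing mode for $\kappa<\kappa_c$, and there is one for $\kappa_c<\kappa\le70$.

This mode is odd in $Z$ and appears when $A_f$ loses positivity: the magnetization twists in the $XY$ plane along the field. It is the analogue of the gradient mode of Ref.~\cite{Ledbetter}. The model of Ref.~\cite{Laupretre} cannot produce it, for two reasons. It replaces $K$ by $\Phi$, which removes the DDIs from $A_f$. It also keeps only even modes, and these are all still stable at $\kappa=70$.

For an ellipsoid with radii $R_\alpha$ along the axes of the mass tensor, projecting Eq.~(\ref{lin}) on $f,g\propto r_\alpha$ gives
\begin{equation}
\omega_\alpha^2=\Big(\frac{7}{2m^*_\alpha R_\alpha^2}+\frac{s\,d}{3}\Big)^2-\Big(\frac{s\,d_\alpha}{3}\Big)^2,\qquad
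d=\langle\Lambda\rangle,\quad d_\alpha=3\langle q_\alpha^2\Lambda\rangle.\label{ell}
\end{equation}
The averages run over unit vectors $\vec q$, and $\Lambda=\cos^2\theta_k-\frac13$ is evaluated at $k_\beta=q_\beta/R_\beta$. As a frequency, Eq.~(\ref{ell}) is a one-mode approximation. As a criterion it is a strict bound: if $s(|d_\alpha|-d)/3>7/(2m^*_\alpha R_\alpha^2)$ for some $\alpha$, the threshold has been crossed. For a sphere it gives $\kappa_c\le78.75$, about $13\%$ above the true value.

A spherical chromium cloud with the values $N=10^4$ and $n_0=1.2\times10^{20}\,{\rm m^{-3}}$ of Ref.~\cite{Laupretre} has $\kappa\simeq33\,m^*/m$. It is thus stable without a lattice, and becomes unstable when $m^*\simeq2.1\,m$ at fixed density. This accounts, with no fitted quantity, for a breakdown that occurs in a shallow lattice but not in the bare trap.

{\it MI regime}-
At unit filling and for $J\ll|U_F|$, super-exchange acts on each bond as $\sum_FE_F\hat P_F$ \cite{Imambekov}. Writing $U=U_{2S}$ and $J_e=4J^2/U>0$, we have $E_F=J_e-4J^2/U_F$ for even $F$, and $E_F=J_e$ for odd $F$.

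Tunneling also dresses the DDIs. For $1/U\ll t\ll1/J_e$, the initial decay is $M_Y\simeq S(1-\Omega^2t^2)$. To order $J^2/U^2$, for any spin and any lattice,
\begin{equation}
\Omega^2=\frac{9S}{8N}\bigg\{\sum_{i<j}V_{ij}^2+\sum_{\langle ij\rangle}J_{ij}^2\bigg[\frac{8U_dV_{ij}}{U\bar U}-4V_{ij}^2\Big(\frac1{U^2}+\frac1{\tilde U^2}\Big)-\frac{2}{U^2}\sum_{k\ne i,j}(V_{ik}-V_{jk})^2\bigg]\bigg\}.\label{Omega}
\end{equation}
Here $1/\bar U$ and $1/\tilde U^2$ are the averages of $1/U_F$ and $1/U_F^2$ over $F=2S$ and $F=2S-2$, with weights $2S/(4S-1)$ and $(2S-1)/(4S-1)$. For chromium only $a_6$ and $a_4$ enter, with weights $6/11$ and $5/11$.

The term in $U_d$ is the effect discovered in Ref.~\cite{Laupretre}. For two $S=1$ atoms it agrees with that work to first order in $U_d$, once the super-exchange constant $J^2/U_F$ used there is read as $4J^2/U_F$. On a lattice, however, $U_d$ multiplies $\sum_{\langle ij\rangle}J_{ij}^2V_{ij}$, a sum over tunneling bonds only, and not the average of all DDIs.

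We also obtain the exact contribution of super-exchange at order $t^4$, Eq.~(\ref{t4}). Relative to the leading decay, it contains a slowdown of order $(J_et)^2$ and a cross term of order $SJ_eVt^2$, where $V$ is the nearest-neighbor DDI. The on-site term has relative size $(J/U)^2U_d/V$. It is therefore the leading tunneling correction only for $t\lesssim|U_d/V|^{1/2}/J$. For chromium in a 532\,nm standing wave of depth $8E_R$, $1/J\simeq0.4$\,ms. Data taken at 15\,ms thus call for a treatment to all orders in $J_et$.

We provide one for a periodic cubic lattice with $N=L^3$ sites, unit spacing, and the field along an axis. The spin Hamiltonian is
\begin{equation}
\hat H_{\rm MI}=\sum_{\langle ij\rangle}\sum_FE_F\hat P_F^{ij}+\sum_{i<j}V_{ij}\hat D_{ij},\label{HMI}
\end{equation}
where $V$ is the Ewald-summed dipolar kernel, whose Fourier transform satisfies $\tilde V_0=0$. A magnon has energy $\epsilon_k=J_e\sum_\alpha(1-\cos k_\alpha)$, so $m^*=1/J_e$. In line with Eq.~(\ref{kappa}), we set $s=4\pi SV_{dd}$ and $\kappa=2sL^2/J_e$, and we define $\tau=J_et/L^2$. The quantized form of Eq.~(\ref{lin}) predicts the occupations
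\begin{equation}
\nu_k=\Big(\frac{3S\tilde V_k}{4}\Big)^2\frac{\sin^2\omega_kt}{\omega_k^2},\qquad
\omega_k^2=\big(\epsilon_k-\tfrac12S\tilde V_k\big)\big(\epsilon_k+S\tilde V_k\big),\label{nuk}
\end{equation}
and a distribution $P^B_t(\nu)$ with generating function $\prod_k[1-\nu_k(z^2-1)]^{-1/2}$. Let $P_t(\nu)$ be the exact distribution of $\hat\nu$, which is the quantity that single Ramsey shots sample.

\medskip
\noindent{\bf Theorem.} {\it Let $S\ge1$, $E_{2S}=0$, $E_{2S-1}=J_e>0$ and $E_{2S-2}>-J_e(4S-1)/(2S-1)$, the other $E_F$ being arbitrary. There is a constant $C$, depending only on $S$ and on the ratios $E_F/J_e$, such that for all $L\ge3$, $\kappa>0$ and $t\ge0$,}
\begin{equation}
\sum_\nu\big|P_t(\nu)-P^B_t(\nu)\big|\le C(1+\kappa)^C(1+\tau)\,e^{C\kappa\tau}L^{-3/14}.\label{thm}
\end{equation}
{\it For fixed $\kappa<12\pi^2$ and large $L$, the exponential can be omitted, with $C$ then depending on $\kappa$.}
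\medskip

For $S=3$ the condition reads $U_6/U_4<3.2$. Chromium has $U_6/U_4\simeq1.6$ \cite{Pasquiou}, so it is covered, although $E_4<0$ and $\ket Y$ is not a ground state of the super-exchange. No $1/S$ expansion is made. Earlier rigorous work on spin waves at fixed spin treats the free energy of the Heisenberg ferromagnet \cite{CGS} and two-magnon wave packets in a spin-$1/2$ chain \cite{KNPP}. Here the magnon number is not conserved, and the super-exchange energy is not positive. The proof (SM III and V) relies instead on rotational invariance, which lets super-exchange scatter magnons only through gradients of their wave function.

The theorem has three consequences. First, the insulator has a sharp threshold. Since $S\tilde V_k=s\Lambda+O(k^2)$, the lowest modes of Eq.~(\ref{nuk}) become unstable at
\begin{equation}
\kappa=12\pi^2\qquad(L\to\infty).
\end{equation}
Below it, the whole sample typically contains only $O(1)$ magnons for all $\tau\ll L^{3/14}$. Finite-size protection by exchange \cite{Rey} thus survives without superfluidity, and with either sign of $U_{2S}-U_{2S-2}$.

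Second, above threshold the magnon number grows exponentially. The bound controls this growth for $\kappa\le L^\delta$ and $\kappa\tau\le\delta\ln L$, with some $\delta>0$.

Third, for $\kappa\gg1$ the fastest mode lies along the field, and its amplitude grows at the rate
\begin{equation}
\Gamma=\tfrac{\sqrt2}{3}\,s\,\big[1+O(1/\kappa)+O(L^{-2})\big].
\end{equation}
At leading order this rate contains neither $J$ nor any scattering length. This is consistent with the weak dependence on lattice depth seen in Ref.~\cite{Laupretre}.

{\it Conclusion}-
On both sides of the transition, ferromagnetism breaks down when the dipolar energy overcomes the kinetic energy of the lowest magnon, and we have computed where this happens without adjustable parameters. Some questions remain open. In the critical region we have only the initial curvature, Eq.~(\ref{sumrule}). The SF results assume mean-field theory, a stationary Thomas-Fermi profile and an effective mass. The MI theorem concerns the spin Hamiltonian (\ref{HMI}), is asymptotic in $L$, and covers the onset of the decay but not thermalization. We have not fitted the measured curves, which would require including the lattice anisotropy, losses and holes. The odd mode offers a direct test: just above the SF threshold, spin-resolved images should show a twist along the field, with a sign that is random from shot to shot if no bias is present.

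\newpage
{\LARGE Supplemental Material}

\section{Linear equations in the superfluid regime}

We quantize along $Y$ and perturb the stationary state $\psi_S=\sqrt n$ by a small component $\psi_{S-1}=\chi=\sqrt{Sn/2}\,(g+if)$. At quadratic order $\chi$ decouples from the other components. Indeed, contact interactions conserve the magnetization along $Y$, and the transverse spin density is linear in $\chi$ alone. Two atoms in the states $S$ and $S-1$ collide only in the channel $F=2S$, so $\chi$ feels the same contact potential as $\psi_S$. The term $-\frac12\hat S^Y\hat S^Y$ of the DDIs adds $S\Phi/2$ to the potential of $\chi$, relative to that of $\psi_S$.

Using the stationary equation for $\sqrt n$, the quadratic energy is
\begin{align*}
\mathcal E&=\int\Big[\sum_\alpha\frac{n}{2m^*_\alpha}\Big|\partial_\alpha\frac{\chi}{\sqrt n}\Big|^2+\frac S2\Phi|\chi|^2\Big]+\frac{S^2}{2}\int n\Big(gKg-\frac12fKf\Big)\\
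&=\frac S2\big[(f,A_ff)+(g,A_gg)\big],
\end{align*}
where $(u,v)=\int n\,u^*v$. Then $i\dot\chi=\delta\mathcal E/\delta\chi^*$ gives Eq.~(\ref{lin}).

Since $A_f1=0$, the mean $(1,g)$ is conserved, and a constant $f$ is a global rotation about the field. We therefore project both operators on functions of zero mean. If both are positive, conservation of $\mathcal E$ bounds the motion, and a nonzero $(1,g)$ only adds a static deformation and a uniform precession. Suppose instead that, in some symmetry sector, one operator $A$ is positive and the other, $A'$, has a negative direction. Then $A^{1/2}A'A^{1/2}$ has a negative eigenvalue $-\Gamma^2$, and a solution grows as $e^{\Gamma t}$.

To derive Eq.~(\ref{ell}), we rescale $\rho_\alpha=r_\alpha/R_\alpha$, so that $n=n_0(1-\rho^2)$, and take averages in the state $u=\rho_\alpha$. The kinetic term is $\langle T\rangle=7/(2m_\alpha^*R_\alpha^2)$. The dipolar kernel in momentum space is $4\pi V_{dd}\Lambda$. Fourier transformation preserves spherical harmonics, so
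\[
S\langle K\rangle=s\,d_\alpha\frac{\int(1-\rho^2)^2\rho^4d\rho}{\int(1-\rho^2)\rho^4d\rho}=\frac49\,s\,d_\alpha .
\]
For $\langle\Phi\rangle$ we split $nu^2$ into its $l=0$ and $l=2$ parts. The first contributes $\frac49sd$ to $S\langle\Phi\rangle$. The second contributes $s(d_\alpha-d)$ times a radial integral that does not depend on the shape. We fix this integral with the sphere, where $S\Phi=-\frac25s\rho^2(\cos^2\theta-\frac13)$ \cite{ODell}. There $d=0$, $d_Z=\frac4{15}$ and $S\langle\Phi\rangle=-\frac8{135}s$, so the integral equals $-\frac29$. Altogether,
\[
\langle A_f\rangle=\langle T\rangle+\tfrac s3(d-d_\alpha),\qquad \langle A_g\rangle=\langle T\rangle+\tfrac s3(d+d_\alpha).
\]
Their product is Eq.~(\ref{ell}). If either is negative, the corresponding operator is not positive.

\section{Threshold of a spherical cloud}

We set $R=1$, $x=r^2$ and $n=1-x$, and measure energies in units of $1/2m^*R^2$. Now $K$ multiplies $nu$ by $\Lambda=\cos^2\theta-\frac13$ in momentum space, and $\Phi=-\frac25x\Lambda$ in position space. Then $A_{f,g}=T-\kappa b_{f,g}$, with $b_f=(K-\Phi)/2$ and $b_g=-K-\Phi/2$.

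As $T\ge0$, positivity at one value of $\kappa$ implies positivity at all smaller values. Since $-\frac13\le\Lambda\le\frac23$, both $b_f$ and $b_g$ are at most $\frac13-\frac x5$. For $\kappa\le70$ this gives
\[
A_{f},A_g\ \ge\ A_0=T-\tfrac{70}3+14x .
\]
The operators conserve parity and the angular momentum $l_z$, and $A_0$ also conserves $l$.

\subsection{Lower bounds on the kinetic energy}

We use Barta's method \cite{Barta}. Suppose that $T(wY_l)=W(x)\,wY_l$ with $w>0$. Writing $u=wvY_l$ gives $(u,Tu)=(u,Wu)+\int nw^2|v'|^2|Y_l|^2$. Hence $T\ge W$ in channel $l$, and also in higher channels, where the centrifugal term is larger.

For $w=r^l\exp[-(l+\sigma)x/2+\sigma x^2/4]$, differentiation gives
\[
W=(2l+3)(l+\sigma)+2l-(2l+7)\sigma x-x(l+\sigma-\sigma x)^2 .
\]
The choices $(l,\sigma)=(1,0)$, $(2,1)$ and $(3,\frac12)$ yield
\[
W_1=7-x,\qquad W_2=25-20x+6x^2-x^3,\qquad W_3=\tfrac{75}2-\tfrac{75}4x+\tfrac72x^2-\tfrac14x^3 .
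\]
If $w$ has one node, the same bound holds for radial functions vanishing at that node. We use
\begin{equation}
w=r^l\Big(x-1+\frac2{\gamma-l}\Big)e^{-\gamma x/2},\qquad W=(2l+9)\gamma-\gamma^2x,\label{node}
\end{equation}
which holds with $\gamma=3$ for $l=0$, and with $\gamma=(15+\sqrt{129})/6$ for $l=1$.

\subsection{Even modes}

For $l\ge2$, $A_0\ge\frac53-6x+6x^2-x^3\ge\frac{17}3-4\sqrt2>0$.

For $l=0$ and $(1,u)=0$, we apply Eq.~(\ref{node}) to $u$ minus its value at the node, which leaves $(u,Tu)$ unchanged. Minimizing over the subtracted constant gives
\[
(u,Tu)\ge(u,Wu)-\frac{|(W,u)|^2}{(1,W)},\qquad W=27-9x .
\]
With weight $n$, the variable $x$ has mean $\frac37$ and variance $\frac8{147}$. By the Cauchy-Schwarz inequality, the last term is at most $\frac4{21}(u,u)$. As $27-\frac4{21}>\frac{70}3$, all even modes are stable for $\kappa\le70$.

\subsection{Odd modes}

For $l\ge3$, $A_0\ge\frac{85}6-\frac{19}4x+\frac{13}4x^2>\Delta\equiv12.4$. For $l=1$, Eq.~(\ref{node}) gives $A_0>19$ on a subspace of codimension one. Hence the sectors with $|l_z|\ge2$ are positive. In each sector $l_z=0,\pm1$, both $A_f$ and $A_g$ have at most one eigenvalue below $\Delta$.

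In these sectors $\Lambda Y_1=cY_1+\varsigma Y_3$, with $(c,\varsigma^2)=(\frac4{15},\frac{12}{175})$ for $l_z=0$, and $(-\frac2{15},\frac8{175})$ for $l_z=\pm1$.

We treat two cases with Temple's criterion \cite{Temple}. If $\|Au\|^2<\Delta\,(u,Au)$ for some $u$, then $A$ has an eigenvalue in $(0,\Delta)$, and is therefore positive. We take
\[
u=aY_1,\qquad a=r\big(1-\tfrac35x+\tfrac4{25}x^2\big),\qquad Tu=r\big(8-\tfrac{152}{25}x\big)Y_1 .
\]
By Poisson's equation, multiplication by $\Lambda$ in momentum space maps $r^jY_1$ to $r^j\big(cY_1+\frac{j-1}{j+4}\varsigma Y_3\big)$ inside the cloud. Thus
\[
Ku=c\,na\,Y_1+\varsigma\,r\big(-\tfrac{16}{35}x+\tfrac{76}{225}x^2-\tfrac{24}{275}x^3\big)Y_3,\qquad
\Phi u=-\tfrac25xa\,(cY_1+\varsigma Y_3).
\]
With the normalization $(rY_1,rY_1)=1$, all integrals follow from $(rY_1,x^jrY_1)=35/[(2j+5)(2j+7)]$. They are rational numbers, with the rounded values
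\begin{center}
\begin{tabular}{ccccc}
\hline
operator & $l_z$ & $\kappa$ & $(u,Au)$ & $\|Au\|^2$\\ \hline
$A_f$ & $0$ & $69$ & $0.0441$ & $0.0580$\\
$A_f$ & $0$ & $70$ & $-0.0054$ & not needed\\
$A_g$ & $\pm1$ & $70$ & $1.4887$ & $18.238$\\ \hline
\end{tabular}
\end{center}
The first and third rows satisfy Temple's criterion. The second exhibits a negative direction.

For the two remaining cases, let $\Pi$ project on $l=1$. For $X=\cos^2\theta$ or $\sin^2\theta$, and any $\eta>0$,
\[
X\le(X_{11}+\eta)\Pi+(1+\varsigma^2/\eta)(1-\Pi),
\]
in both position and momentum space. For $A_f$ with $l_z=\pm1$ we take $\eta=\frac4{15}$. Then $70b_f$ is bounded by $\frac{14}3(1-\frac35x)$ on $l=1$, and by $29.4(1-\frac35x)$ on $l\ge3$. For $A_g$ with $l_z=0$ we take $\eta=0.35$ in $K$ and $\eta=0.15$ in $\Phi$. Then $70b_g$ is bounded by $\frac{35}6$ on $l=1$, and by $37.1(1-x)+15.8x$ on $l\ge3$. In both cases the bounds lie below $W_1$ and $W_3$ respectively, so the operators are positive.

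Up to $\kappa=70$, the only loss of positivity is therefore that of $A_f$ in the odd $l_z=0$ sector. It occurs between 69 and 70, while $A_g$ stays positive. Together with SM I, this proves Eq.~(\ref{kc}) and the statements that follow it.

\section{Magnon representation of general super-exchange}

We extend the Dyson-Maleev representation \cite{Dyson} to arbitrary $E_F$. Let $y_i=\hat S_i^-/\sqrt{2S}$, and let $I$ map the boson state $\prod_i(b_i^\dagger)^{\nu_i}\ket0$ to $\prod_iy_i^{\nu_i}\ket Y$. This map is diagonal in the occupations and has norm at most one. It is isometric on configurations with no multiply occupied site. It satisfies
\[
\hat S^-I=I\sqrt{2S}\,b^\dagger,\qquad \hat S^+I=I\sqrt{2S}\,\big(b-b^\dagger b^2/2S\big),\qquad \hat S^YI=I(S-b^\dagger b).
\]

On one bond, set $y_\pm=y_i\pm y_j$. The bond Hamiltonian $\hat h=\sum_FE_F\hat P_F$ commutes with $y_+$. It maps $y_-^n\ket Y$ to a homogeneous polynomial of degree $n$ in $y_\pm$, applied to $\ket Y$. Solving order by order in $n$, we can thus represent $\hat h$ on polynomials as $\sum_nr_n\,(2\partial/\partial y_-)^n$, with $r_n$ homogeneous of degree $n$. In boson language, $2\partial/\partial y_-=b_i-b_j$. Terms with $n>4S$ are annihilated by $I$.

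The lowest terms follow from four facts. The states $\ket Y$ and $y_+^2\ket Y$ have $F=2S$. The state $y_-\ket Y$ has $F=2S-1$. The state $[y_-^2+y_+^2/(4S-1)]\ket Y$ is symmetric and orthogonal to $y_+^2\ket Y$, so it has $F=2S-2$. Finally, $E_{2S}=0$. With $b_\pm=b_i\pm b_j$, we obtain
\begin{gather}
\hat hI=I\Big\{\frac{J_e}2b_-^\dagger b_-+\frac18\big[\beta_0b_+^{\dagger2}+(\beta_0+2\beta)b_-^{\dagger2}\big]b_-^2+\sum_{n=3}^{4S}r_n(b_i^\dagger,b_j^\dagger)\,b_-^n\Big\},\label{dyson}\\
\beta_0=\frac{E_{2S-2}}{4S-1},\qquad \beta=(2S-1)\beta_0-J_e.\nonumber
\end{gather}
Every annihilation operator appears as a gradient, whatever the $E_F$.

Adding the DDIs through Eq.~(\ref{split}), the quadratic part of the boson Hamiltonian is
\begin{gather*}
H_B=E+\sum_k\Big[A_kb_k^\dagger b_k+\frac{B_k}2\big(b_kb_{-k}+{\rm h.c.}\big)\Big],\\
A_k=\epsilon_k+\frac S2\tilde V_0+\frac S4\tilde V_k,\qquad B_k=\frac{3S}4\tilde V_k ,
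\end{gather*}
where $E$ is a constant. For $\tilde V_0=0$ it yields Eq.~(\ref{nuk}).

The remaining dipolar terms are $V_{ij}$ times constant multiples of
\begin{equation}
b_i^\dagger b_j^\dagger b_ib_j,\qquad b_i^\dagger b_j^\dagger b_i^2,\qquad b_i^\dagger b_i^2b_j,\qquad b_i^\dagger b_j^\dagger b_i^2b_j^2 .\label{nonlin}
\end{equation}
Each has at least one creation operator and at least two annihilation operators.

\section{Tunneling corrections to the initial decay}

We write $\hat H=\hat H_c+\hat C+\hat C^\dagger$, where $\hat H_c$ conserves $\hat\nu$ and $\hat C$ creates two magnons. Let $\ket p$ be $\hat C$ applied to the initial state. Then $\langle\hat\nu\rangle=2t^2\braket{p|p}+O(t^3)$. The states $\hat S^-_a\hat S^-_{a'}\ket Y$ of different atom pairs are orthogonal and have norm $2S$. This gives Eq.~(\ref{sumrule}).

\subsection{Dressed dipolar interactions}

At unit filling we eliminate tunneling by a Schrieffer-Wolff transformation built from the tunneling and contact terms. It commutes with the total spin, so $M_Y$ is unchanged. At first order it adds, on each bond, a doublon on site $i$ or on site $j$, with the spin operator
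\[
G=\sum_{F\ {\rm even}}\frac{\sqrt2J_{ij}}{U_F}\hat P_F^{ij}
\]
as amplitude. The DDIs are diagonal in the site occupations. At order $J^2$, each bond therefore adds
\[
G\big(\hat H_{dd}^{(i)}+\hat H_{dd}^{(j)}\big)G-\{G^2,\hat H_{dd}\}
\]
to the dipolar Hamiltonian $\hat H_{dd}$, where $\hat H_{dd}^{(i)}$ is evaluated with both atoms on site $i$. The part of the DDIs that connects different doublon numbers contributes to $M_Y$ only at order $(VJ/U^2)^2$ at these times, and is dropped.

Terms involving neither atom cancel. So do those proportional to $\hat D_{ik}+\hat D_{jk}$, which commutes with $G$. What remains is
\[
2U_d\,G\hat D_{ij}G-V_{ij}\{G^2,\hat D_{ij}\}-\frac12\sum_{k\ne i,j}(V_{ik}-V_{jk})\{G^2,\hat D_{ik}-\hat D_{jk}\}.
\]
We have $G\ket Y=G_0\ket Y$ with $G_0=\sqrt2J_{ij}/U$, and $G(y_i-y_j)\ket Y=0$. The bond thus changes $\ket p=\frac{3S}4\sum_{i<j}V_{ij}y_iy_j\ket Y$ by
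\[
\frac{3S}4\Big\{\big[2U_dG_0G-V_{ij}(G_0^2+G^2)\big]y_iy_j-\frac{G_0^2}2\sum_{k\ne i,j}(V_{ik}-V_{jk})(y_i-y_j)y_k\Big\}\ket Y .
\]
The state $y_iy_j\ket Y$ has weight $2S/(4S-1)$ in $F=2S$, and the rest in $F=2S-2$. In this state $\langle G\rangle=\sqrt2J_{ij}/\bar U$ and $\langle G^2\rangle=2J_{ij}^2/\tilde U^2$. Adding twice the overlap of the change with $\ket p$ to $\braket{p|p}$ gives Eq.~(\ref{Omega}).

\subsection{Fourth order in time}

For the spin Hamiltonian, we shift the energy so that $\hat H_c\ket Y=0$. The two-magnon component of the state is
\[
-it\ket p-\frac{t^2}2\hat H_c\ket p+\frac{it^3}6\big(\hat H_c^2+\hat C^\dagger\hat C+\braket{p|p}\big)\ket p+\dots,
\]
and the four-magnon component is $-\frac{t^2}2\hat C\ket p+\dots$ Therefore
\[
\langle\hat\nu\rangle=2t^2\braket{p|p}-\frac{t^4}6\Big[\|\hat H_cp\|^2-2\|\hat Cp\|^2+4\braket{p|p}^2\Big]+O(t^6).
\]
Super-exchange enters only through $\|\hat H_cp\|^2$.

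Consider a periodic lattice with bond vectors $e_\alpha$, direction-dependent tunneling, and $V(0)=0$. By SM III, the state $\hat H_c\ket p$ has the pair wave function $\frac{3S}4(X+Z)$, where the super-exchange part $X$ and the dipolar part $Z$ are
\begin{align*}
X(r)&=\sum_\alpha J_{e,\alpha}\big[2V(r)-V(r+e_\alpha)-V(r-e_\alpha)\big]\\
&\quad+\sum_\alpha V(e_\alpha)\big[\beta_\alpha(\delta_{r,e_\alpha}+\delta_{r,-e_\alpha})-2(\beta_\alpha+\beta_{0,\alpha})\delta_{r,0}\big],\\
Z(r)&=S\tilde V_0V(r)+\tfrac S2(V*V)(r)-\tfrac12V(r)^2 .
\end{align*}
Since $\|y_i^2\ket Y\|^2=2(1-1/2S)$, super-exchange changes $M_Y$ at order $t^4$ by exactly
\begin{equation}
\Delta M_Y=\frac{3S^2t^4}{64}\sum_r\Big(1-\frac{\delta_{r,0}}{2S}\Big)X(r)\big[X(r)+2Z(r)\big].\label{t4}
\end{equation}

\section{Proof of the theorem}

We set $J_e=1$, $k=2\pi q/L$ with $q\in\mathbb Z^3$, and $x_\alpha=1-\cos k_\alpha$. We use only the following properties of the Ewald kernel \cite{Cohen}. It is even, $V(0)=0$, $\tilde V_0=0$, $|\tilde V_k|\le C\kappa L^{-2}$, and $|V(r)|\le C\kappa L^{-2}|r|^{-3}$. In particular $\sum_r|V(r)|\le C\kappa L^{-2}\ln L$.

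The symbol $Q$ denotes any bound of the form $C(1+\kappa)^Ce^{C\kappa\tau}$. We introduce the cutoff $q_c=L^{3/7}$. We may assume $q_c^2\ge C'\kappa$ for a large constant $C'$, since otherwise Eq.~(\ref{thm}) is trivial.

\subsection{Trial state}

We compare the exact state $\Psi(t)$ with $I\psi(t)$, where
\[
\psi=c(t)\exp\Big(\frac12\sum_k\varphi_kb_k^\dagger b_{-k}^\dagger\Big)\ket0,\qquad \varphi(r)=\frac1N\sum_k\varphi_ke^{ikr}.
\]
On this state $b_i\psi=\Xi_i\psi$, with $\Xi_i=\sum_j\varphi(i-j)b_j^\dagger$. A normal-ordered monomial thus acts as a polynomial in creation operators: each $b_i$ is either replaced by $\Xi_i$, or contracted with another $b_j$ into $\varphi(i-j)$. On a bond along $\alpha$, the contraction of $b_-^2$ is
\[
u_\alpha=\frac2N\sum_kx_\alpha\varphi_k .
\]
We choose $i\dot c=(E+\frac12\sum_kB_k\varphi_k)c$. Then SM III gives
\begin{gather}
(\hat H_{\rm MI}-i\partial_t)I\psi=I\Big(\frac12\sum_k\zeta_kb_k^\dagger b_{-k}^\dagger+R_{ex}+R_{dd}\Big)\psi,\label{res}\\
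\zeta_k=B_k+2A_k\varphi_k+B_k\varphi_k^2+\sum_\alpha(\beta_0+\beta x_\alpha)u_\alpha-i\dot\varphi_k.\nonumber
\end{gather}
Here $R_{dd}$ comes from the terms (\ref{nonlin}). The remainder $R_{ex}$ comes from the terms of Eq.~(\ref{dyson}) with $n\ge2$, except for the fully contracted $n=2$ term, which is included in $\zeta_k$.

\subsection{Choice of the pair amplitude}

For $|q|\le q_c$, we let $\varphi_k$ follow the evolution under $H_B$:
\[
i\dot\varphi_k=B_k+2A_k\varphi_k+B_k\varphi_k^2,\qquad \varphi_k(0)=0 .
\]
For $|q|>q_c$, magnon collisions cannot be neglected in Eq.~(\ref{res}). There we use a static two-body solution, in the spirit of norm approximations for Bose gases \cite{BCS}:
\[
\varphi_k^s=-\frac{B_k+\beta\sum_\alpha x_\alpha w_\alpha}{2\epsilon_k}\quad(k\ne0),\qquad \sum_\alpha w_\alpha=0 .
\]
We require $w_\alpha=\frac2N\sum_{k\ne0}x_\alpha\varphi_k^s$. By cubic symmetry, this condition reads
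\[
(1+\beta\mu)w_\alpha=-\frac1N\sum_{k\ne0}\frac{x_\alpha B_k}{\epsilon_k},\qquad \mu=\frac1{2N}\sum_{k\ne0}\frac{(x_1-x_2)^2}{\epsilon_k}.
\]
The right-hand sides sum to $-N^{-1}\sum_{k\ne0}B_k=0$, as needed for $\sum_\alpha w_\alpha=0$.

Since $|x_1-x_2|\le\epsilon_k$ and $N^{-1}\sum_k(x_1-x_2)^2=1$, we have $0<\mu\le\frac12$. The hypothesis on $E_{2S-2}$ is exactly $\beta>-2$. Hence $1+\beta\mu$ is bounded away from zero, and $|w_\alpha|\le C\kappa L^{-2}$.

Because $\epsilon_k\ge8q^2/L^2$, we get $|\varphi_k^s|\le C\kappa/q^2$, which is below $\frac12$ for $|q|>q_c$. As $\varphi^s_k$ is real, $\psi$ stays normalized if it is normalized at $t=0$.

\subsection{Size of the trial state}

We always have $\nu_k\le\sinh^2(|B_k|t)$, and $\nu_k\le4B_k^2/\epsilon_k^2$ when $q^2\ge C'\kappa$. Therefore
\begin{equation}
\nu_k\le\frac{Q}{(1+q^2)^2},\qquad |\varphi_k|\le\frac{Q}{1+q^2}.\label{size}
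\end{equation}
Summing over the three-dimensional Brillouin zone gives, for the position-space norms,
\begin{equation}
\|\varphi\|_2^2\le QL^{-3},\qquad \|\varphi\|_\infty,\ \|\nabla\varphi\|_2,\ |u_\alpha|\le QL^{-2}.\label{norms}
\end{equation}
Only the modes with $|q|\le q_c$ contribute to $u_\alpha-w_\alpha$, so $|u_\alpha-w_\alpha|\le QL^{-5}q_c^3$.

In the state $\psi$ we have $\langle\hat\nu\rangle\le Q$. Its generating function has the product form given below Eq.~(\ref{nuk}), and is at most $\sqrt2$ at $z^2=1+1/(2+2\langle\hat\nu\rangle)$. Every fixed moment of $\hat\nu$ is therefore bounded by $Q$.

\subsection{Error terms}

Let $\mathcal X$ be a homogeneous polynomial of degree $p$ in creation operators. Since symmetrization is a projection, $\mathcal X$ has norm at most $\binom{\nu+p}{p}^{1/2}\|\mathcal X\ket0\|$ on $\nu$-magnon states. By the moment bounds, $\|\mathcal X\psi\|\le Q\|\mathcal X\ket0\|$.

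Now let $\mathcal X$ be the sum over translations of a product $b_i^\dagger\prod_{l=2}^pb^\dagger[g_l]$, where $b^\dagger[g]=\sum_jg(j-i)b_j^\dagger$. The first coordinate of its kernel fixes $i$, so
\begin{equation}
\|\mathcal X\psi\|\le Q\,N^{1/2}\prod_{l=2}^p\|g_l\|_2 .\label{lemma}
\end{equation}

Every term of $R_{ex}$ has this form. It contains at least two factors, each equal to $u_\alpha$ or to $\Xi_i-\Xi_j$ on a bond. Equations (\ref{norms}) and (\ref{lemma}) give
\[
\|R_{ex}\psi\|\le QL^{3/2}L^{-4}=QL^{-5/2}.
\]
At fixed $i-j$, every term of $R_{dd}$ also has this form. It contains either a contraction, of size $QL^{-2}$, or two factors $\Xi$, of total size $QL^{-3}$. Summing over $i-j$ gives
\[
\|R_{dd}\psi\|\le QL^{-5/2}\ln L .
\]

It remains to bound $\zeta_k$. For $|q|\le q_c$, we use $\sum_\alpha w_\alpha=0$ to find
\[
|\zeta_k|\le QL^{-4}q_c^2+QL^{-5}q_c^3 .
\]
For $|q|>q_c$, the equation for $\varphi^s_k$ cancels the leading terms, and
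\[
|\zeta_k|\le|2(A_k-\epsilon_k)\varphi_k+B_k\varphi_k^2|+QL^{-5}q_c^3\le QL^{-2}q^{-2}+QL^{-5}q_c^3 .
\]
Hence
\[
\Big(\sum_k|\zeta_k|^2\Big)^{1/2}\le Q\big(L^{-4}q_c^{7/2}+L^{-2}q_c^{-1/2}+L^{-7/2}q_c^3\big)\le QL^{-2-3/14}.
\]

\subsection{From the state to the magnetization}

At $t=0$ the static modes contain at most $Q/q_c$ magnons on average, so $\|\psi(0)-\ket0\|\le Qq_c^{-1/2}=QL^{-3/14}$. We integrate Eq.~(\ref{res}) up to $t=\tau L^2$, using the unitarity of the exact evolution and $\|I\|\le1$. This yields the norm approximation
\[
\|\Psi(t)-I\psi(t)\|\le Q(1+\tau)L^{-3/14}.
\]
The distributions of $\hat\nu$ in $\Psi$ and in $I\psi$ differ by at most twice this amount.

The map $I$ conserves $\hat\nu$ and only reduces the weight of configurations with a multiply occupied site. Their total probability in $\psi$ is at most
\[
\sum_i\|b_i^2\psi\|^2=\sum_i\|(\varphi(0)+\Xi_i^2)\psi\|^2\le Q/L .
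\]
Finally, $\psi$ differs from the state evolved with $H_B$ only in the modes $|q|>q_c$. In both states these modes are all empty, except with probability $Q/q_c$. This proves Eq.~(\ref{thm}).

For fixed $\kappa<12\pi^2$ and large $L$, $\omega_k/\epsilon_k$ is bounded below for all $k\neq0$. Then Eq.~(\ref{size}) holds with a constant independent of time. This equation was the only source of time dependence in $Q$, which proves the last statement of the theorem. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{SKU} D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. {\bf 85}, 1191 (2013).
\bibitem{Lepoutre18a} S. Lepoutre {\it et al.}, Phys. Rev. A {\bf 97}, 023610 (2018).
\bibitem{Chomaz} L. Chomaz {\it et al.}, Rep. Prog. Phys. {\bf 86}, 026401 (2023).
\bibitem{Fersterer} P. Fersterer {\it et al.}, Phys. Rev. A {\bf 100}, 033609 (2019).
\bibitem{Laupretre} T. Laupr\^etre, A. M. Rey, L. Vernac, and B. Laburthe-Tolra, arXiv:2501.11402 (January 2025); published with J. D. Bernal and Y. Baamara as Phys. Rev. Lett. {\bf 136}, 103401 (2026). Our comparisons refer to the preprint; we have not seen the journal version.
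\bibitem{Lamacraft} A. Lamacraft, Phys. Rev. A {\bf 77}, 063622 (2008).
\bibitem{Kawaguchi} Y. Kawaguchi, H. Saito, K. Kudo, and M. Ueda, Phys. Rev. A {\bf 82}, 043627 (2010).
\bibitem{Lepoutre18b} S. Lepoutre {\it et al.}, Phys. Rev. Lett. {\bf 121}, 013201 (2018). The dispersion relation in Eq.~(\ref{nuk}) is the lattice version of the one given there.
\bibitem{Ledbetter} M. P. Ledbetter, I. M. Savukov, and M. V. Romalis, Phys. Rev. Lett. {\bf 94}, 060801 (2005).
\bibitem{Gabardos} L. Gabardos {\it et al.}, Phys. Rev. Lett. {\bf 125}, 143401 (2020).
\bibitem{Kudo} K. Kudo and Y. Kawaguchi, Phys. Rev. A {\bf 82}, 053614 (2010).
\bibitem{Imambekov} A. Imambekov, M. Lukin, and E. Demler, Phys. Rev. A {\bf 68}, 063602 (2003).
\bibitem{Pasquiou} B. Pasquiou {\it et al.}, Phys. Rev. A {\bf 81}, 042716 (2010).
\bibitem{CGS} M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. {\bf 339}, 279 (2015).
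\bibitem{KNPP} M. Kwa\'snicki, M. Napi\'orkowski, S. Petrat, and M. Pietruszka, arXiv:2610.17883.
\bibitem{Rey} A. M. Rey, L. Jiang, M. Fleischhauer, E. Demler, and M. D. Lukin, Phys. Rev. A {\bf 77}, 052305 (2008); M. A. Perlin, C. Qu, and A. M. Rey, Phys. Rev. Lett. {\bf 125}, 223401 (2020).
\bibitem{ODell} D. H. J. O'Dell, S. Giovanazzi, and C. Eberlein, Phys. Rev. Lett. {\bf 92}, 250401 (2004).
\bibitem{Barta} J. Barta, C. R. Acad. Sci. Paris {\bf 204}, 472 (1937).
\bibitem{Temple} G. Temple, Proc. R. Soc. London A {\bf 119}, 276 (1928).
\bibitem{Dyson} F. J. Dyson, Phys. Rev. {\bf 102}, 1217 (1956); S. V. Maleev, Sov. Phys. JETP {\bf 6}, 776 (1958).
\bibitem{Cohen} M. H. Cohen and F. Keffer, Phys. Rev. {\bf 99}, 1128 (1955).
\bibitem{BCS} C. Boccato, S. Cenatiempo, and B. Schlein, Ann. Henri Poincar\'e {\bf 18}, 113 (2017).
\end{thebibliography}
\end{document}
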